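# A short proof of sharp concentration for steady vortex pairs in a lake

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dekeyser proved that the two cores of an energy-maximizing vortex pair in a lake, each of area about $\varepsilon^2$, have diameter $O(\varepsilon^\varsigma)$ for some $\varsigma\in(0,1]$. From this he deduced their second-order location and their asymptotic shape. We prove the diameter bound by three direct energy comparisons, and obtain the optimal exponent $\varsigma=1$, even when the cores approach each other or the shore. The location and shape theorems then follow from one change of variables.

## 1. Setting and results

### The lake

Let $\Omega\subset\mathbb R^2$ be a bounded Lipschitz domain, possibly with islands. Put $\ell=\operatorname{diam}\Omega$ and $d(x)=\operatorname{dist}(x,\partial\Omega)$. The depth $b$ is positive and $C^1$ in $\Omega$, and for some $\beta\in(0,1]$,
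$$b\in C^{0,\beta}(\overline\Omega),\qquad |\nabla b|^2\le C\,b\,d^{\beta-2}.\tag{1}$$
This covers both classes of lakes in the main theorems of [D2]:

- $b\in C^1(\overline\Omega)$ with $\inf b>0$;
- $b=\phi^\alpha$, where $\alpha>0$ and $\phi$ is a regularized distance ($\phi\in C^1$, $\phi\asymp d$, $\nabla\phi$ bounded). Here $\beta=\min(\alpha,1)$.

Multiplying $b$ by a constant, we assume $\sup b=1$. Write $d\mu=b\,dx$.

A potential vorticity $\zeta\in L^p(\mu)$, $p>1$, has a stream function $\psi=K\zeta$. It solves $-\operatorname{div}(b^{-1}\nabla\psi)=b\zeta$, is constant on each shore, and has circulation $c_i\int\zeta\,d\mu$ around the $i$-th island, where the $c_i$ are given. The kinetic energy is
$$E(\zeta)=\frac12\int\frac{|\nabla\psi|^2}{b}\,dx=\frac12\|\zeta\|^2,$$
where $\|\cdot\|$ is the norm of the inner product $\langle u,v\rangle=\int u\,Kv\,d\mu$. The operator $K$ has a symmetric kernel with respect to $\mu$, and
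$$K(x,y)=\frac{b(x)}{2\pi}\log_+\frac{d(x)}{|x-y|}+O(1)\quad\text{uniformly on }\Omega\times\Omega.\tag{2}$$
The kernel expansion behind (2) comes from [D1] and is a standing assumption in [D2] and [CZZ]. To be self-contained, we define $K$ precisely and prove (2) in the Appendix.

### The maximizers

Fix $p>1$, $A>0$, and $\tau_\pm\ge0$ with $\tau_++\tau_-=1$. For each small $\varepsilon>0$, let $\zeta=\zeta_\varepsilon$ **maximize $E$ among its $\mu$-rearrangements**, and assume
$$\int\zeta_\pm\,d\mu=\tau_\pm,\qquad \mu(\zeta\ne0)\le A\varepsilon^2,\qquad \|\zeta\|_{L^p(\mu)}\le A\varepsilon^{2/p-2}.\tag{3}$$
Since $E$ is quadratic, normalizing the total strength to $1$ loses nothing.

The distribution constraint of [D2] is the special case of *fixed profiles*. This means that
$$\mu(\varepsilon^2\zeta_\pm>t)=\varepsilon^2|\{\rho_\pm>t\}|\qquad(t>0),$$
where $\rho_\pm\in L^p(\mathbb R^2)$ are compactly supported, radially nonincreasing and independent of $\varepsilon$.

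The *cores* are the sets $Z_\pm=\{\zeta_\pm>0\}$, taken up to null sets. Their centres are $X_\pm=\tau_\pm^{-1}\int x\,\zeta_\pm\,d\mu$. If one of $\tau_\pm$ vanishes, everything concerning that sign is to be omitted.

**Theorem 1 (concentration).** *For small $\varepsilon$,*
$$\operatorname{diam}Z_\pm\le C\varepsilon .$$
*Moreover, $b\to1$ uniformly on the cores, and their distances to $\partial\Omega$ and to each other are at least $\varepsilon^{o(1)}$.*

The exponent is optimal, because (3) and Hölder's inequality give $|Z_\pm|\ge c\varepsilon^2$.

Define the regular part of the kernel and the Kirchhoff–Routh function by
$$F(x,y)=K(x,y)-\frac{b(x)}{2\pi}\log\frac{\ell}{|x-y|},$$
$$W(x,y)=2\tau_+\tau_-K(x,y)-\tau_+^2F(x,x)-\tau_-^2F(y,y).$$
Writing $2K(x,y)=K(x,y)+K(y,x)$ shows that $W$ is the function in [D2, Theorem B]. Let $\Omega_{\max}=\{x\in\Omega:b(x)=1\}$.

**Theorem 2.**

**(a) Location.** *Let $\tau_+\tau_->0$. If $(X_+,X_-)\to(X,Y)\in\Omega\times\Omega$ along a sequence $\varepsilon\to0$, then $(X,Y)$ minimizes $W$ over $\Omega_{\max}\times\Omega_{\max}$.*

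**(b) Shape.** *Every sequence $\varepsilon\to0$ has a subsequence along which $\varepsilon^2\zeta_\pm(X_\pm+\varepsilon\,\cdot)$ converges in $L^q(\mathbb R^2)$, for all $1\le q<p$, to a radially nonincreasing function. For fixed profiles, the whole family converges to $\rho_\pm$.*

**(c) Patches.** *Fix $\lambda_\pm>0$. For small $\varepsilon$, $E$ attains its maximum on*
$$\Gamma_\varepsilon=\Big\{\zeta:\ -\lambda_-\le\varepsilon^2\zeta\le\lambda_+,\ \int\zeta_\pm\,d\mu=\tau_\pm\Big\}.$$
*Every maximizer equals $\varepsilon^{-2}(\lambda_+\mathbf 1_{Z_+}-\lambda_-\mathbf 1_{Z_-})$, and $|Z_\pm\,\triangle\,B(X_\pm,r_\pm\varepsilon)|=o(\varepsilon^2)$, where $\pi r_\pm^2\lambda_\pm=\tau_\pm$.*

Theorem 1 contains Theorem A of [D2], and Theorem 2 contains Theorems B, C and D. We read those statements with three evident corrections. In B, the two lower limits are taken along a common sequence, as in the proof given there. In C, the normalizing factor is $\varepsilon^2$. In D, it is each patch, rather than their union, that has measure $\varepsilon^2$.

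### Previous results

- Dekeyser [D1] showed that the vorticity concentrates in the sense of measures at the deepest points. In [D2] he obtained $\operatorname{diam}Z_\pm=O(\varepsilon^\varsigma)$ for some $\varsigma>0$, the location rule, radial symmetry of accumulation points, and the patch theorem.
- Cao, Zhan and Zou [CZZ] treated vortices of one sign in simply connected lakes, through a penalized energy. They obtained diameter $O(\varepsilon)$ when $b$ attains its maximum inside $\Omega$, and $\varepsilon^{1+o(1)}$ otherwise.
- Wang and Zuo [WZ] obtained the sharp diameter, location and shape of pairs for $b\equiv1$ in smooth simply connected domains. They also allow the two cores to have different scales, which we do not consider.

All three diameter proofs follow the method of Turkington [T]. One derives an Euler–Lagrange relation with a multiplier $\gamma$, which for rearrangement classes uses Burton's theory [B]. One then tests the elliptic equation with a truncation such as $(\psi-\gamma)_+$ and applies a Sobolev inequality to estimate $\gamma$. A concentration lemma finishes the argument.

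In [D2] this scheme also needs the main theorem of [D1] and control of boundary terms on each island. The later theorems of [D2] further use an approximate Riesz inequality for $\mu$ and $\log\log$ repulsion estimates.

### What is new

The proof below uses none of these tools. Theorem 1 needs only (2), Hölder's inequality and the fact that $\|\cdot\|$ comes from an inner product.

The main idea is to keep the quadratic term that is normally discarded in the first variation. It shows that moving the whole positive vortex into an $O(\varepsilon)$-disc around *any* point of its core changes it by $O(1)$ in the energy norm. Two such copies are therefore $O(1)$ apart in norm, and this forces the discs to be $O(\varepsilon)$ apart.

The interactions with the shore and with the other vortex may be unbounded, but they never have to be evaluated precisely. To my knowledge, the resulting exponent $\varsigma=1$ is new for pairs in a general lake, in particular when there is only one deepest point or when all deepest points lie on the shore. Part (b) also proves convergence, where [D2] describes accumulation points.

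## 2. Proof of Theorem 1

Throughout, $\varepsilon$ is small, $\psi=K\zeta$, and constants do not depend on $\varepsilon$ or on the points considered.

### Preliminaries

**Room to move.** Put $B_x=B(x,\Lambda\varepsilon)$, where $\pi\Lambda^2=8A$. Call $x\in\Omega$ *good* if $b(x)\ge\frac12$ and $d(x)\ge\sqrt\varepsilon$.

If $x$ is good, then $B_x\subset\Omega$ and $b\ge\frac14$ on $B_x$, so $\mu(B_x)\ge2A\varepsilon^2$. The *vacant part* $B_x\cap\{\zeta=0\}$ therefore has measure at least $\mu(\zeta\neq0)$. Since $\mu$ has no atoms, any portion of $\zeta$ can be moved there, producing a rearrangement of $\zeta$.

**The kernel at scale $\varepsilon$.** Let
$$k(x,y)=\frac{b(x)}{2\pi}\log_+\frac{\max(d(x),\varepsilon)}{\max(|x-y|,\varepsilon)}.$$
Then
$$0\le k(x,y)\le k(x,x)=\frac{b(x)}{2\pi}\log_+\frac{d(x)}\varepsilon\le\frac{|\log\varepsilon|}{2\pi}+C.$$
If $x$ and $y$ move by $O(\varepsilon)$, each maximum changes by a bounded factor and $b(x)$ changes by $O(\varepsilon^\beta)$. Hence $k$ changes by $O(1)$.

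By (2), $|K-k|\le C+\log_+(\varepsilon/|x-y|)$. As a function of $y$, the last term has $L^{p/(p-1)}$ norm at most $C\varepsilon^{2-2/p}$. So Hölder's inequality and (3) give
$$Ku(x)=\int k(x,y)u(y)\,d\mu(y)+O(1)\tag{4}$$
for every rearrangement $u$ of $\zeta_+$ or $\zeta_-$. Consequently,
$$\pm\psi(x)\le\tau_\pm k(x,x)+C,\qquad\quad \psi=\psi(x)+O(1)\ \text{ on }B_x\cap\Omega.\tag{5}$$
Likewise, if two such rearrangements $u,v$ are supported in $B_x,B_y$ respectively, then
$$\langle u,v\rangle=k(x,y)\int u\,d\mu\int v\,d\mu+O(1).\tag{6}$$

**Maximality.** For any rearrangement $\zeta'$ of $\zeta$, expanding $\|\zeta+(\zeta'-\zeta)\|^2\le\|\zeta\|^2$ gives
$$\frac12\|\zeta'-\zeta\|^2\le\int\psi\,(\zeta-\zeta')\,d\mu.\tag{7}$$

By symmetry we treat only $Z_+$, assuming $\tau_+>0$. Put $M_\pm=\sup(\pm\psi)$.

### Step 1. Points where $\psi$ is nearly maximal are good

Fix $\eta\in(0,\frac12)$ and two distinct points $x,y\in\Omega$ at which $b>1-\eta$. Move $\zeta_+$ into $B_x$ and $\zeta_-$ into $B_y$. By maximality and (6),
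$$\tau_+M_++\tau_-M_-\ \ge\ \int\psi\zeta\,d\mu=\|\zeta\|^2\ \ge\ (1-\eta)(\tau_+^2+\tau_-^2)\frac{|\log\varepsilon|}{2\pi}-C_\eta .$$
On the other hand, $M_\pm\le\tau_\pm|\log\varepsilon|/2\pi+C$ by (5). Since $\eta$ is arbitrary,
$$M_+=(\tau_++o(1))\frac{|\log\varepsilon|}{2\pi}.$$
Now let $x$ be any point with $\psi(x)\ge M_+-O(1)$. By (5), $b(x)\log_+(d(x)/\varepsilon)\ge(1-o(1))|\log\varepsilon|$. Thus, uniformly over such points,
$$b(x)\to1\quad\text{and}\quad d(x)\ge\varepsilon^{o(1)}.\tag{8}$$
In particular, $x$ is good.

### Step 2. $\psi$ is nearly maximal on the whole core

Choose $x_0$ with $\psi(x_0)\ge M_+-1$. This point is good, and by (5) we have $\psi\ge M_+-C_0$ on $B_{x_0}$.

Suppose that $S=Z_+\cap\{\psi<M_+-C_0\}$ has positive measure. Moving $\zeta\mathbf 1_S$ into the vacant part of $B_{x_0}$ makes the right side of (7) negative, which is impossible. So, after discarding a null set,
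$$\psi\ge M_+-C_0\quad\text{on }Z_+.\tag{9}$$
Hence (8) holds on $Z_+$.

### Step 3. The diameter

For $x\in Z_+$, let $f_x$ be a rearrangement of $\zeta_+$ in the vacant part of $B_x$. By (9) and (5), $\psi\ge M_+-C$ on $B_x$. Apply (7) with $\zeta'=f_x-\zeta_-$:
$$\frac12\|f_x-\zeta_+\|^2\le\tau_+M_+-\tau_+(M_+-C)\le C.$$
By the triangle inequality, $\|f_x-f_y\|\le C$ for all $x,y\in Z_+$. By (6), this says
$$[k(x,x)-k(x,y)]+[k(y,y)-k(y,x)]\le C.$$
Both brackets are nonnegative. When $|x-y|\ge\varepsilon$, the first equals
$$\frac{b(x)}{2\pi}\log\frac{\min(|x-y|,d(x))}{\varepsilon}.$$
Since $b(x)\ge\frac12$, we get $\min(|x-y|,d(x))\le C\varepsilon$. Since $d(x)\ge\sqrt\varepsilon$, this means $|x-y|\le C\varepsilon$.

It remains to separate the cores. For $x\in Z_+$ and $y\in Z_-$, the two diameter bounds and (4) give
$$\psi(x)=\tau_+k(x,x)-\tau_-k(x,y)+O(1).$$
By (9) and the value of $M_+$, it follows that $k(x,y)=o(|\log\varepsilon|)$. With (8), this yields $|x-y|\ge\varepsilon^{o(1)}$. ∎

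**Remark.** If $\Omega_{\max}$ contains two points, use them in Step 1 with $\eta=0$. Every error $o(|\log\varepsilon|)$ then becomes $O(1)$, so the cores stay a fixed distance from the shore and from each other. In that case the hypothesis of Theorem 2(a) always holds along a subsequence.

## 3. Proof of Theorem 2

We use two more linear facts, proved in the Appendix. First, $F$ is continuous on $\Omega\times\Omega$. Second, for each fixed $N$,
$$F(x,y)=F(a,y)+o(1)\quad\text{uniformly for good }a,\ x\in B(a,N\varepsilon),\ y\in\Omega.\tag{10}$$

### A change of variables

By Theorem 1, we can fix $N$ with $Z_\pm\subset B(X_\pm,N\varepsilon/4)$. Let $a=a_\varepsilon$ be good points with $b(a)\to1$. On $B(a,N\varepsilon)$ define the triangular (Knothe) map
$$\Phi_a(x)=\frac1\varepsilon\Big(\int_{a_1}^{x_1}b(s,x_2)\,ds,\ \ x_2-a_2\Big).$$
Its Jacobian is exactly $b/\varepsilon^2$. By (1), $|\nabla b|\le C\varepsilon^{-1/2}$ on this disc, so $\varepsilon D\Phi_a\to\mathrm{Id}$ uniformly. Therefore
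$$\varepsilon|\Phi_a(x)-\Phi_a(y)|=(1+o(1))|x-y|,\tag{11}$$
and $\Phi_a$ is a diffeomorphism onto a set containing $B(0,N/2)$.

For $v\ge0$ supported in $B(0,N/2)$, put $T_av=\varepsilon^{-2}v\circ\Phi_a$, extended by zero. Then $\mu(\varepsilon^2T_av>t)=\varepsilon^2|\{v>t\}|$ for all $t>0$, whatever the centre $a$.

In particular, $\zeta_\pm=T_{X_\pm}u_\pm$, where $u_\pm$ is supported in $B(0,N/2)$, has mass $\tau_\pm$, and satisfies $\|u_\pm\|_p\le A$. Write
$$I(v)=\iint\log\frac1{|z-z'|}\,v(z)v(z')\,dz\,dz'.$$

**Lemma.** *Let $a_\pm$ be good points with $b(a_\pm)\to1$ and $|a_+-a_-|\ge\sqrt\varepsilon$. Let $v_\pm$ be Lebesgue rearrangements of $u_\pm$ in $B(0,N/2)$. Then $\zeta'=T_{a_+}v_+-T_{a_-}v_-$ is a $\mu$-rearrangement of $\zeta$, and*
$$\|\zeta'\|^2=\frac1{2\pi}\sum_\pm\Big(\tau_\pm^2\,b(a_\pm)\log\frac\ell\varepsilon+I(v_\pm)\Big)-W(a_+,a_-)+o(1).\tag{12}$$

*Proof.* The discs $B(a_\pm,N\varepsilon)$ are disjoint, which gives the first claim.

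Let $x,y$ lie in the same disc, with centre $a$. The symmetry of $K$ and the Hölder continuity of $b$ give
$$F(a,y)-F(y,a)=\frac{b(y)-b(a)}{2\pi}\log\frac\ell{|y-a|}=o(1).$$
Using (10) twice, we get $F(x,y)=F(a,a)+o(1)$. Then, by (11),
$$K(x,y)=\frac{b(a)}{2\pi}\log\frac\ell\varepsilon+\frac{1+o(1)}{2\pi}\log\frac1{|\Phi_a(x)-\Phi_a(y)|}+F(a,a)+o(1).$$

If $x,y$ lie in different discs, then $|x-y|\ge\sqrt\varepsilon/2$, so $b(x)\log(\ell/|x-y|)$ varies by only $o(1)$. By (10) and symmetry, $K(x,y)=K(a_+,a_-)+o(1)$.

Integrating these expansions gives (12), because $\iint\big|\log|z-z'|\big|\,v_\pm(z)v_\pm(z')\,dz\,dz'\le C$ by Hölder's inequality. ∎

By Theorem 1, the lemma applies to $\zeta$ itself, with $a_\pm=X_\pm$ and $v_\pm=u_\pm$.

### (a) Keep the profiles and change the centres

Theorem 1 gives $X,Y\in\Omega_{\max}$. For distinct $X',Y'\in\Omega_{\max}$, compare $\zeta$ with $T_{X'}u_+-T_{Y'}u_-$. Since $b(X_\pm)\le1=b(X')=b(Y')$, maximality and (12) give
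$$W(X_+,X_-)\le W(X',Y')+o(1).$$
The function $W:\Omega\times\Omega\to(-\infty,+\infty]$ is continuous and equals $+\infty$ on the diagonal. Passing to the limit proves (a). ∎

### (b) Keep the centres and change a profile

Write $u_\varepsilon=u_+$, and let $*$ denote symmetric decreasing rearrangement. Comparing $\zeta$ with $T_{X_+}u_\varepsilon^*-\zeta_-$ in (12) gives
$$I(u_\varepsilon)\ge I(u_\varepsilon^*)-o(1).$$
We finish with a compactness argument in the spirit of Burchard and Guo [BG, Lemma 3.2]. It is short here because all supports lie in a fixed disc.

Along a subsequence, $u_\varepsilon\rightharpoonup u$ in $L^p$. By Helly's theorem we may also assume that $u_\varepsilon^*\to v$ almost everywhere, with $v$ radially nonincreasing. The $L^p$ bound then gives $u_\varepsilon^*\to v$ in $L^q$ for all $q<p$. The logarithm is locally integrable to every power, so $I$ passes to both limits and $I(u)\ge I(v)$.

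Put $m_w(r)=\int_{B(0,r)}w$. For any set $S$ of area $\pi r^2$,
$$\int_Su=\lim\int_Su_\varepsilon\le\lim m_{u_\varepsilon^*}(r)=m_v(r).$$
Hence $m_{u^*}\le m_v$. For radial $w\ge0$ of mass $\tau_+$ in $B(0,N)$, Newton's theorem lets us replace $|z-z'|$ by $\max(|z|,|z'|)$ in $I(w)$. This gives
$$I(w)=\int_0^Nm_w(r)^2\,\frac{dr}r-\tau_+^2\log N.$$
So $I(u^*)\le I(v)$, with equality only if $u^*=v$.

The strict Riesz inequality [LL, Theorems 3.7 and 3.9] states that $I(u)\le I(u^*)$, with equality only if $u$ is a translate of $u^*$. It is formulated for positive, strictly decreasing radial kernels, and on a bounded set the logarithmic kernel differs from such a kernel by a constant.

Thus $I(v)\le I(u)\le I(u^*)\le I(v)$, and $u$ is a translate of $v$. For $1<q<p$,
$$\|u_\varepsilon\|_q=\|u_\varepsilon^*\|_q\to\|v\|_q=\|u\|_q.$$
So $u_\varepsilon\to u$ strongly in $L^q$, and hence also in $L^1$.

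Finally, $\varepsilon^2\zeta_+(X_++\varepsilon\,\cdot)$ is the composition of $u_\varepsilon$ with $z\mapsto\Phi_{X_+}(X_++\varepsilon z)$, a map tending to the identity in $C^1$. It therefore also converges to $u$ in $L^q$. By the definition of $X_+$, the limit has barycentre $0$, so $u=v$.

For fixed profiles, $u_\varepsilon^*=\rho_+$ for all $\varepsilon$, so the whole family converges to $\rho_+$. The negative part is treated in the same way. ∎

### (c) Patches

Since $E$ is strictly convex, a maximizer over any set is never the midpoint of two distinct members of that set.

For existence, relax the mass constraints to $\int\zeta\,d\mu=\tau_+-\tau_-$ and $\int|\zeta|\,d\mu\le1$. The relaxed class is weakly compact in $L^2(\mu)$. On it $E$ is weakly continuous, because the kernel is square integrable. So there is a maximizer $\zeta$.

This maximizer attains the pointwise bounds only on a set of measure $O(\varepsilon^2)$. If $\int|\zeta|\,d\mu<1$, we could add and subtract a small bounded nonzero function of mean zero, supported where $\zeta$ stays away from both bounds. That would make $\zeta$ a midpoint. Hence $\int|\zeta|\,d\mu=1$, that is, $\zeta\in\Gamma_\varepsilon$.

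Now let $\zeta$ be any maximizer on $\Gamma_\varepsilon$. The same perturbation shows that $\{\eta<\varepsilon^2\zeta_\pm<\lambda_\pm-\eta\}$ is null for every $\eta>0$. So $\zeta$ has the stated form, with fixed profiles $\rho_\pm=\lambda_\pm\mathbf 1_{B(0,r_\pm)}$. Since $\Gamma_\varepsilon$ contains all rearrangements of $\zeta$, part (b) with $q=1$ completes the proof. ∎

## Appendix. The kernel

We prove (2), (10) and the continuity of $F$. This is linear theory and does not involve the maximizers. The decomposition used is that of [D1].

**Definition of $K$.** Let $Q(v,w)=\int b^{-1}\nabla v\cdot\nabla w\,dx$, and let $\mathcal H\subset H^1_0(\Omega)$ be the completion of $C_c^1(\Omega)$ under $Q$. Define $K_0\zeta\in\mathcal H$ by $Q(K_0\zeta,v)=\int v\zeta\,d\mu$ for all $v\in\mathcal H$.

For the $i$-th island, take a smooth $\chi_i$ equal to $1$ near its shore and to $0$ near the other shores. Let $w_i$ minimize $Q(w,w)$ on $\chi_i+\mathcal H$. Then $w_i$ is $Q$-orthogonal to $\mathcal H$, and $0\le w_i\le1$ by truncation. The matrix $Q(w_i,w_j)$ is positive definite; call its inverse $(q^{ij})$. As in [D2],
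$$K\zeta=K_0\zeta+\sum_{i,j}q^{ij}(w_i-c_i)\int(w_j-c_j)\zeta\,d\mu.\tag{13}$$
Orthogonality gives $Q(K\zeta,K\zeta)=\int\zeta K\zeta\,d\mu$. It also shows that the weak circulation $\int w_i\zeta\,d\mu-Q(K\zeta,w_i)$ equals $c_i\int\zeta\,d\mu$.

**The Laplacian.** Let $g$ be the Dirichlet Green function of $-\Delta$ in $\Omega$. We use Hardy's inequality for bounded Lipschitz domains [N]: $\int v^2/d^2\le C\int|\nabla v|^2$ for $v\in H_0^1(\Omega)$. The function $\min(g(x,\cdot),t)$ has Dirichlet integral $t$, so
$$\int\frac{\min(g(x,\cdot),t)^2}{d^2}\le Ct.\tag{14}$$
Take for $t$ the minimum of $g(x,\cdot)$ on the closed disc $\overline B(x,d(x)/2)$. That disc contributes at least $\pi t^2/9$ to (14), so $t\le C$.

The function $g(x,y)-\frac1{2\pi}\log(d(x)/|x-y|)$ is nonnegative and harmonic for $y\in B(x,d(x))$. By Harnack's inequality it is at most $9t$ on the smaller disc. Outside the smaller disc, $g(x,\cdot)\le C$ by the maximum principle. Hence
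$$0\le g(x,y)-\frac1{2\pi}\log_+\frac{d(x)}{|x-y|}\le C.\tag{15}$$

**The correction is bounded.** Put $V_y=g(\cdot,y)\nabla b/\sqrt b$. Choose $q>2$ with $s:=q(1-\beta/2)<2$. By (1), $|V_y(x)|^q\le Cg(x,y)^qd(x)^{-s}$.

- Where $|x-y|\ge d(x)$, this is at most $C\min(g,1)^2/d^2$, by (15).
- Elsewhere it is at most $C|x-y|^{-s}\log^q(\ell/|x-y|)$.

With (14), we obtain $\sup_y\|V_y\|_q<\infty$. The same bound holds for a slightly larger $q$, so $y\mapsto V_y$ is continuous into $L^q$ by Vitali's theorem.

Define $R_y\in\mathcal H$ by $Q(R_y,v)=-\int V_y\cdot\nabla v/\sqrt b$ for all $v\in\mathcal H$. We bound it by Stampacchia's argument. Let $S_t=\{|R_y|>t\}$. Testing with $\operatorname{sgn}(R_y)(|R_y|-t)_+$ and using $b\le1$ gives $\int_{S_t}|\nabla R_y|^2\le\int_{S_t}|V_y|^2$. The embedding $W_0^{1,1}\subset L^2$ and Hölder's inequality then give
$$J(t):=\int(|R_y|-t)_+\le C\|V_y\|_q\,|S_t|^{3/2-1/q}.$$
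Since $J'=-|S_t|$ and the exponent exceeds $1$, $J$ vanishes for $t\ge C\|V_y\|_q$. Thus $\|R_y\|_\infty\le C\|V_y\|_q$. By linearity, $y\mapsto R_y$ is continuous into $L^\infty$.

Let $h=\int g(\cdot,y)\zeta(y)\,d\mu(y)\in H_0^1$. By (1) and Hardy's inequality, multiplication by $b$ maps $H_0^1$ boundedly into $\mathcal H$. For $v\in C_c^1(\Omega)$,
$$Q(bh,v)=\int v\zeta\,d\mu+\int\frac{h\,\nabla b\cdot\nabla v}{b}\,dx .$$
Therefore $K_0\zeta=bh+\int R_y\,\zeta(y)\,d\mu(y)$. With (13), this gives $K(x,y)=b(x)g(x,y)+R(x,y)$, where
$$R(x,y)=R_y(x)+\sum_{i,j}q^{ij}(w_i(x)-c_i)(w_j(y)-c_j)$$
is bounded. Now (15) proves (2).

**Continuity** (needed only for Theorem 2). We use the De Giorgi–Nash estimate [GT, Theorem 8.22]. If $\operatorname{div}(b^{-1}\nabla w)=\operatorname{div}f$ in $B(a,\rho)\subset\Omega$, with $\rho\le1$, then
$$\operatorname{osc}_{B(a,\sigma\rho)}w\le C\sigma^\theta\big(\|w\|_\infty+\|f\|_{L^q(B(a,\rho))}\big)\qquad(0<\sigma\le\tfrac12).$$
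Here $C$ and $\theta>0$ depend only on $q$ and on a positive lower bound for $b$ on the disc.

Applied to $R_y$ and the $w_i$, this shows that $R$ is continuous in $x$. With the continuity of $y\mapsto R_y$, it follows that $R$ is jointly continuous. For good $a$, taking $\rho=\sqrt\varepsilon$ shows that $R(\cdot,y)$ oscillates by $O(\varepsilon^{\theta/2})$ on $B(a,N\varepsilon)$, uniformly in $y$.

Finally, $F=R-b(x)H$, where $H=\frac1{2\pi}\log(\ell/|x-y|)-g$. The function $H$ is continuous on $\Omega\times\Omega$, so $F$ is too. Moreover, $H$ is nonnegative and harmonic in $x$, and $H\le\frac1{2\pi}\log(\ell/d(x))$ by (15). Hence $|\nabla_xH|\le2H/d(x)$, and $bH(\cdot,y)$ oscillates by $O\big((\varepsilon^{1/2}+\varepsilon^\beta)|\log\varepsilon|\big)$ on $B(a,N\varepsilon)$. This proves (10). ∎
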